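\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Ot}{\tilde{\mathcal O}}
\newenvironment{algo}[1]
{\par\medskip\noindent\begin{minipage}{\textwidth}\hrule\smallskip
\textbf{Algorithm} \textsc{#1}\smallskip\hrule\smallskip\setlength{\parskip}{3pt}}
{\par\smallskip\hrule\end{minipage}\par\medskip}

\title{How to aggregate bucket-orders:\\
An almost-linear time approximation scheme via averaged pivots}
\author{Claude}
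\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bucket-order is a ranking in which candidates may be tied at any position. Full-rankings and top-lists are special cases. Bucket-order aggregation asks for a full-ranking that contradicts as few pairwise preferences of the input votes as possible. The best known approximation ratio was $3/2$. For top-lists, Mathieu and Mauras gave an approximation scheme whose running time is doubly exponential in $1/\eps$, and they asked whether a scheme exists for bucket-orders.
\begin{itemize}
\item We answer this question by giving an efficient approximation scheme (EPTAS). It applies to every feedback arc set instance whose weights satisfy the triangle inequality.
\item On an input of size $I$, its expected running time is $I^{1+o(1)}+2^{\Ot(1/\eps^3)}$. This removes one exponential for top-lists. It also improves the scheme of Mathieu and Schudy for full-rankings.
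\item The scheme can be derandomized, with running time $I^{\Oh(1)}+2^{\Ot(1/\eps^3)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

\subsection{Context.}
Voters, search engines and reviewers often rank the same candidates differently, and their opinions have to be merged into one ranking. These opinions frequently contain ties. A reviewer who grades on a five-point scale sorts the candidates into five groups, and a search engine says nothing about the order of the pages it does not return. We study how well such votes can be aggregated in polynomial time.

\subsection{Rank aggregation.}
When the votes have no ties, minimizing the average Kendall's tau distance to them is Kemeny's problem. It is NP-hard \cite{BTT89}, already for four votes \cite{DKNS01} and even for three \cite{Mad26,Pet26}. Constant factors are achieved by pivoting algorithms such as \textsc{KwikSort} \cite{ACN08,vZW09}, and by recent algorithms designed for very large inputs \cite{CDN26}. Mathieu and Schudy \cite{KS07,MS09} gave a PTAS. With $n$ candidates it runs in time\footnote{We write $\Ot(f)$ for $\Oh(f\log^{\Oh(1)}f)$.} $\Oh(\eps^{-1}n^3\log n)+n2^{\Ot(1/\eps^6)}$, and its deterministic version takes time $n^{\Ot(1/\eps^{12})}$. It requires all pairs of candidates to be compared about equally often, which fails in the presence of ties.

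\subsection{From top-lists to bucket-orders.}
Distances between bucket-orders were studied by Fagin, Kumar, Mahdian, Sivakumar and Vee \cite{FKMSV06}. Ailon \cite{Ail10} considered the aggregation problem, which we call \textsc{Bucket-Agg}. If $w(u,v)$ is the fraction of voters who strictly prefer $u$ to $v$, then $w$ satisfies the triangle inequality. Thus \textsc{Bucket-Agg} is a special case of feedback arc set with triangle inequality (\textsc{Triangle-FAS}; see also \cite{Mas11}). Ailon's $3/2$-approximation is, to our knowledge, the best previous result for both problems.

In a top-list, ties occur only in last position. For this case Mathieu and Mauras \cite{MM20} obtained a PTAS with running time $\Oh(\eps^{-1}n^3\log n)+n\exp(\exp(\Oh(1/\eps)))$, or $n^{\exp(\Oh(1/\eps))}$ without randomness. They group the candidates by \emph{score}, the probability of being listed, and run the Mathieu--Schudy scheme on each group. This works because the scores determine, up to a factor $2$, how often two candidates are compared. Bucket-orders have no such property, and \cite{MM20} leaves the existence of a scheme for them open.

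\subsection{Our results.}
We give an approximation scheme for \textsc{Triangle-FAS}, and hence for \textsc{Bucket-Agg}. It has two phases. Let $K(\tau)$ denote the cost of a full-ranking $\tau$. For a set $X$ of candidates, let $\OPT(X)$ be the optimal cost of ranking $X$, and let $D(X)=\sum_{u,v\in X}w(u,v)$ be its total weight. In the first two theorems, $1/\eps\ge4$ is an integer.

The first phase replaces scores by \emph{averaged pivots}: a candidate is sent left or right according to how it compares, on average, with an interval of a reference ranking. Suitable intervals cut the instance into blocks, each of which is the union of a few sets of small weight.

\begin{restatable}{theorem}{thmsplit}\label{thm:split}
Given a full-ranking $\tau$, Algorithm \textsc{Split} partitions the candidates into a sequence of blocks. It partitions each block $B$ into at most $2/\eps$ cells, which are intervals of the restriction $\tau|_B$. Moreover:
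\begin{enumerate}
\item[(i)] the best full-ranking that respects the order of the blocks costs at most $\OPT+128\eps K(\tau)$;
\item[(ii)] the sum of $D(Q)$ over all cells $Q$ is at most $6K(\tau)$.
\end{enumerate}
\end{restatable}

The total weight of a block can be far larger than its cost, so an additive approximation for dense instances does not suffice. The second phase achieves an error that depends only on the weight \emph{inside} the cells and on the cost of $\tau$.

\begin{restatable}{theorem}{thminsert}\label{thm:insert}
Let $B$ be partitioned into $N\le2/\eps$ nonempty intervals $Q_1,\dots,Q_N$ of $\tau|_B$, and let $T=K(\tau|_B)+\sum_jD(Q_j)$. Algorithm \textsc{Guess-then-Insert} ranks $B$ at expected cost at most $\OPT(B)+\Oh(\eps T)$. It makes one greedy pass over $B$ for each of $(2+\log n)^{\Ot(1/\eps^3)}$ guesses.
\end{restatable}

Taking a $2$-approximation for $\tau$ gives our main result.

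\begin{restatable}[EPTAS for \textsc{Bucket-Agg} and \textsc{Triangle-FAS}]{theorem}{thmmain}\label{thm:main}
For every $\eps\in(0,1)$, there is a randomized algorithm for \textsc{Bucket-Agg} and \textsc{Triangle-FAS} whose output has expected cost at most $(1+\eps)\OPT$. On an input of size $I$, its expected running time is
\[I^{1+o(1)}+2^{\Ot(1/\eps^3)},\]
where the $o(1)$ term does not depend on $\eps$. The same ratio can be obtained deterministically in time $I^{\Oh(1)}+2^{\Ot(1/\eps^3)}$.
\end{restatable}

The input may be either the list of votes or the matrix $w$, in which case $I=n^2$. So for top-lists and for full-rankings, both terms of the running times quoted above are improved.

Several ingredients come from earlier work. The plan of splitting the instance and solving the pieces is that of \cite{KS07,MM20}. Pivoting is from \cite{ACN08}, and we select pivots by the shifting technique \cite{Bak94}. Exhaustive sampling goes back to \cite{AKK99,GGR98}. Analyzing a greedy pass through hybrid solutions follows \cite{GGR98,MS08}. Centers and non-uniform samples were used for metric partitioning problems in \cite{FK01,FKKR03}, and nearest random centers in \cite{TZ05}.

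\subsection{What remains open.}
Under the randomized exponential time hypothesis, the running time must be exponential in some power of $1/\eps$ (Section~\ref{sec:eptas}). We do not know whether the power $3$ is optimal. For top-$k$-lists with small $k$, the scheme of \cite{MM20} that is exponential in $k/\eps$ remains faster than ours. Finally, we use the triangle inequality throughout, so our result does not cover arbitrary tournaments, which \cite{KS07} does.

\section{Definitions}

The candidates are the elements of $[n]=\{1,\dots,n\}$. A \emph{full-ranking} is a permutation $\sigma$, where $\sigma_v$ is the position of $v$.

\begin{definition}[Bucket-order, voting profile]
A \emph{bucket-order} is a map $\pi:[n]\to[n]\cup\{\infty\}$. It prefers $u$ to $v$ if $\pi_u<\pi_v$, and it \emph{lists} $v$ if $\pi_v<\infty$. A \emph{voting profile} is a probability distribution $p$ over bucket-orders, called votes. Each vote is given by its probability and the ranks of its listed candidates. The size $I$ of the profile is $n$, plus the number of votes, plus the total length of their lists.
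\end{definition}

\begin{definition}[\textsc{Triangle-FAS}, \textsc{Bucket-Agg}]
An instance of \textsc{Triangle-FAS} is a nonnegative matrix $w$ with zero diagonal such that $w(u,v)\le w(u,x)+w(x,v)$ for all $u,v,x$. The goal is to find a full-ranking $\sigma$ minimizing
\[K(\sigma)=\sum_{u,v}\one_{\sigma_u>\sigma_v}\cdot w(u,v).\]
The minimum is denoted $\OPT$. \textsc{Bucket-Agg} is the case $w(u,v)=p(\pi_u<\pi_v)$ for a voting profile $p$.
\end{definition}

The weights of a profile do satisfy the triangle inequality, since $\pi_u<\pi_v$ implies $\pi_u<\pi_x$ or $\pi_x<\pi_v$. Arithmetic operations on weights take unit time. We set
\[d(u,v)=w(u,v)+w(v,u),\qquad m(u,v)=\min(w(u,v),w(v,u)).\]
Then $d$ is a pseudometric, and $D(X)$ is the sum of $d$ over the unordered pairs of $X$. Replacing an argument $v$ of $w$ by $v'$ changes its value by at most $d(v,v')$. Every full-ranking pays at least $m(u,v)$ for the pair $\{u,v\}$.

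Algorithm \textsc{KwikSort} orients each pair as $u\to v$ when $w(u,v)\ge w(v,u)$, breaking ties by index. It picks a uniformly random pivot, ranks its in-neighbors recursively before it, and ranks its out-neighbors recursively after it. We recall its analysis.

\begin{lemma}[see \cite{ACN08,vZW09}]\label{lem:kwik}
The expected cost of \textsc{KwikSort} is at most $2\OPT$, and each candidate is compared with $\Oh(\log n)$ pivots in expectation. A ranking of cost at most $2\OPT$ can also be found deterministically in polynomial time.
\end{lemma}

\begin{proof}
A pair whose order is settled by the pivot $z$ pays $m$, unless it forms a directed triangle with $z$. In a triangle $u\to v\to z\to u$ we have $w(u,v)\le m(u,z)+m(z,v)$. So the three larger weights of a directed triangle sum to at most twice its three smaller weights. Hence, on average over $z$, the settled pairs pay at most twice their total $m$. The cost bound follows by induction, and choosing the best $z$ derandomizes it.

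In a tournament on $s$ vertices, at most $s/4+1$ vertices have out-degree below $s/8$, and likewise for in-degrees. So with constant probability both recursive calls have size at most $7s/8$.
\end{proof}

In Sections \ref{sec:split} and \ref{sec:insert}, $h=1/\eps\ge4$ is an integer, and the candidates are renamed so that the reference ranking $\tau$ is $1,2,\dots,n$. The amount that $\tau$ pays for a pair is
\[b(u,v)=w(\max(u,v),\min(u,v)).\]

\section{Splitting with averaged pivots}\label{sec:split}

The \emph{load} of a set $X$ is $\Lambda(X)=\sum_{u\in X}\sum_{v\in[n]}b(u,v)$, so that $\Lambda([n])=2K(\tau)$. For a nonempty set $Z$, let $\bar w(v,Z)$ and $\bar w(Z,v)$ be the averages of $w(v,x)$ and $w(x,v)$ over $x\in Z$. A candidate $v$ is \emph{left} of $Z$ if $\bar w(Z,v)\le\bar w(v,Z)$, and \emph{right} of $Z$ otherwise. We keep the words \emph{before} and \emph{after} for the order of a ranking.

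\begin{algo}{Split}
\textbf{Input:} an instance $w$, a full-ranking $\tau$, and $\eps=1/h$.

\textbf{Step 1, build pivots.} Scan $\tau$ and cut it into intervals $E_1,\dots,E_t$. The next candidate $x$ joins the current interval $E_i$ if $D(E_i\cup\{x\})\le\Lambda(E_i\cup\{x\})$. Otherwise, define the pivot $Z_i=E_i\cup\{x\}$ and start $E_{i+1}=\{x\}$.

\textbf{Step 2, select pivots.} Choose the residue $a$ that minimizes $\sum_{i\equiv a\ (\mathrm{mod}\ h)}\Lambda(Z_i)$, and call the pivots in this sum \emph{active}.

\textbf{Step 3, route candidates.} Store the active pivots, in order of index, at the internal nodes of a balanced binary search tree. Send each candidate down the tree, according to whether it is left or right of the pivots that it meets.

\textbf{Output} the blocks formed at the leaves, from left to right.
\end{algo}

For example, take the three equally likely votes $[1,2,3,4,5,6]$, $[2,3,1,5,6,4]$ and $[3,1,2,6,4,5]$. The loads of the candidates are $1,\frac23,1,1,\frac23,1$, and $d=1$ on every pair. Step 1 produces the intervals $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ and the pivots $Z_1=\{1,2,3\}$, $Z_2=\{3,4,5\}$. Candidates $1,2,3$ are left of $Z_1$, and $4,5,6$ are right of it.

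\thmsplit*

The stopping rule of Step 1 serves two purposes. Since $E_i$ has small weight, most candidates can be placed cheaply on one side of $Z_i$. Since $Z_i$ has large weight, few candidates can be placed cheaply on both sides. Call a candidate a \emph{stray} of $Z$ if it is before all of $Z$ in $\tau$ but right of $Z$, or after all of $Z$ in $\tau$ but left of $Z$.

\begin{lemma}\label{lem:pivot}
Let $Z$ be a pivot built in Step 1, and let $M$ be its set of strays. Then
\[\sum_{u\text{ left of }Z}\ \sum_{v\text{ right of }Z}\big(w(v,u)-m(u,v)\big)\le32\Lambda(Z)
\qquad\text{and}\qquad D(M)\le4\Lambda(Z).\]
\end{lemma}

\begin{proof}
Write $Z=E\cup\{x^*\}$, where $x^*$ is the last candidate of $Z$, and let $z=|Z|$ and $\Lambda=\Lambda(Z)$. By construction, $D(E)\le\Lambda(E)\le\Lambda<D(Z)$. Define
\[\beta(v)=\min(\bar w(v,Z),\bar w(Z,v)),\qquad\rho(v)=\bar w(v,Z)+\bar w(Z,v).\]

For $v\notin E$, one of the two averages equals $\frac1z\sum_{x\in Z}b(v,x)$. For $v\in E$, we have $z\bar w(Z,v)=b(x^*,v)+\sum_{x\in E}w(x,v)$. When we sum over $v$, the terms involving $b$ add up to at most $\Lambda$, and the others add up to $D(E)$. Also, for every $v$, the triangle inequality gives $D(Z)\le z\sum_{x\in Z}d(x,v)=z^2\rho(v)$. Therefore
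\begin{equation}\label{eq:beta}
\sum_v\beta(v)\le\frac{2\Lambda}{z},\qquad\text{and}\qquad\rho(v)>\frac{\Lambda}{z^2}\ \text{ for all }v.
\end{equation}
In particular, the set $A=\{v:\rho(v)<4\beta(v)\}$ has at most $8z$ elements.

Let $u$ be left and $v$ be right of $Z$, so that $\beta(u)=\bar w(Z,u)$ and $\beta(v)=\bar w(v,Z)$. Averaging three triangle inequalities over $Z$ gives
\begin{align*}
w(v,u)&\le\bar w(v,Z)+\bar w(Z,u)=\beta(u)+\beta(v),\\
w(u,v)&\ge\bar w(u,Z)-\bar w(v,Z)=\rho(u)-\beta(u)-\beta(v),\\
w(u,v)&\ge\bar w(Z,v)-\bar w(Z,u)=\rho(v)-\beta(u)-\beta(v).
\end{align*}
Name the two candidates $x$ and $x'$ so that $\beta(x)\ge\beta(x')$. Then
\[w(v,u)-w(u,v)\le2\beta(x')+2\beta(x)-\rho(x).\]
The right-hand side is at most $2\beta(x')$, and it can be positive only if $x\in A$. So the double sum in the statement is at most $|A|\sum_{x'}2\beta(x')\le32\Lambda$.

For a stray $v$, the average $\frac1z\sum_{x\in Z}b(v,x)$ is the larger of $\bar w(v,Z)$ and $\bar w(Z,v)$. Hence $\sum_{v\in M}\rho(v)\le2\Lambda/z$, and \eqref{eq:beta} gives $|M|\le2z$. Since $d(u,v)\le\rho(u)+\rho(v)$, we obtain $D(M)\le|M|\sum_{v\in M}\rho(v)\le4\Lambda$.
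\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Each candidate belongs to at most two pivots, so $\sum_i\Lambda(Z_i)\le4K(\tau)$. The active pivots thus have total load at most $4\eps K(\tau)$.

If $u$ is in an earlier block than $v$, then $u$ is left and $v$ is right of some active pivot. Rank each block optimally and concatenate the results. By Lemma~\ref{lem:pivot}, the cost is at most
\[\sum_B\OPT(B)+\sum_{\{u,v\}\text{ in different blocks}}m(u,v)+128\eps K(\tau).\]
The first two terms together are a lower bound on $\OPT$, which proves (i).

Now let $B$ be the block between the active pivots $Z_i$ and $Z_{i+h}$. The search compared each member of $B$ with both pivots, and found it right of $Z_i$ and left of $Z_{i+h}$. The cells of $B$ are the nonempty sets among the following:
\begin{itemize}
\item the members of $B$ before $E_i$, which are strays of $Z_i$;
\item the sets $B\cap E_j$ for $i\le j\le i+h+1$;
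\item the members of $B$ after $E_{i+h+1}$, which are strays of $Z_{i+h}$.
\end{itemize}
These are at most $h+4\le2h$ intervals of $\tau|_B$. The first and last blocks are treated in the same way, without the strays on the unbounded side. If no pivot is active, then $t\le h$ and the cells are the intervals $E_j$.

The cells of the form $B\cap E_j$ have total weight at most $\sum_jD(E_j)\le2K(\tau)$. By Lemma~\ref{lem:pivot}, the other cells have total weight at most $16\eps K(\tau)\le4K(\tau)$. This proves (ii).
\end{proof}

\section{Ranking a block by guessing and inserting}\label{sec:insert}

In this section all candidates belong to one block $B$, with cells $Q_1,\dots,Q_N$ and with $T$ as in Theorem~\ref{thm:insert}. Note that $\OPT(B)\le T$. We assume $T>0$, since otherwise $\tau|_B$ is optimal.

The algorithm assigns coarse positions, called labels, one candidate at a time, starting with the largest cells. To place $v$, it needs the cost of the pairs that $v$ forms with the candidates still to come. These costs may be too uneven to be sampled directly. We therefore \emph{guess} their sum for a center close to $v$, and \emph{sample} only the difference between $v$ and that center.

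\paragraph{Levels.}
Let $Q(v)$ be the cell of $v$. The \emph{level} $n_v$ is the least power of two that is at least $|Q(v)|$, and $L_v=\{u:n_u\le n_v\}$. The \emph{medoid} of a cell is a member that minimizes the total distance to the cell. Let $R_v$ be the distance from $v$ to the medoid of $Q(v)$. By averaging, $\sum_{v\in Q_j}R_v\le2D(Q_j)/|Q_j|$. Hence
\begin{equation}\label{eq:levels}
\sum_v\frac1{n_v}\le N,\qquad|L_v|\le Nn_v,\qquad\sum_vn_vR_v\le4T.
\end{equation}

\paragraph{Masses.}
Let $\gamma(v)=\sum_{x\in B}b(v,x)+\sum_{x\in Q(v)}d(v,x)$, so that $\sum_v\gamma(v)=2T$. The \emph{mass} of $v$ is $1/n_v+N\gamma(v)/T$, and the total mass is at most $3N$. A candidate is \emph{heavy} if its mass exceeds $\eps$, and \emph{light} otherwise.

\paragraph{Labels.}
Let $k=6N/\eps+1$. A labelling $y:B\to[k]$ defines a ranking: sort by label and break ties by $\tau$. Let $F(y)$ be the cost of this ranking. If $v$ has label $\ell$ and $u$ has label $\ell'$, the pair costs $b(u,v)$ when $\ell=\ell'$. Otherwise it costs
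\[\phi_{vu}(\ell,\ell')=\one_{\ell>\ell'}\cdot w(v,u)+\one_{\ell<\ell'}\cdot w(u,v).\]

Finally, let $s$ be the least power of two that is at least $h^2\log_2^3h$, and let $q_u=\min(1,s/n_u)$. Let $\mathcal G$ consist of $\infty$ and of the numbers $(1+\eps^2)^i\eps T/|B|$, for integers $i\ge0$, that are at most $10NT$.

\begin{algo}{Guess-then-Insert}
\textbf{Input:} a block $B$, its cells, and $\eps=1/h$.

\textbf{Step 1, draw centers and a sample.} Draw independent uniform values $\chi_u,\chi'_u\in[0,1)$ for all $u$. For each level $\nu$ that occurs, the \emph{centers of level $\nu$} are the medoids of the cells of level $\nu$, together with the candidates $u$ such that $n_u\le\nu$ and $\chi_u<1/\nu$. The sample $S$ consists of the light candidates $u$ with $\chi'_u<q_u$. Redraw until $|S|\le4sN$ and there are at most $12N$ centers, counted once per level.

\textbf{Step 2, order the light candidates.} Attach each light $v$ to a nearest center $c_v$ of level $n_v$, and let $r_v=d(v,c_v)$. A \emph{class} is the set of light candidates with a given level and center. List the classes by non-increasing level, and list each class by non-increasing $r_v$. Let $U_v$ be the set of candidates that follow $v$ in this list.

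\textbf{Step 3, guess and insert.} A \emph{guess} consists of a label $\hat y_u$ for each $u$ that is heavy or in $S$, and a value $\hat G_P(\ell)\in\mathcal G$ for each class $P$ and label $\ell$. For each guess, give the heavy candidates their guessed labels and go through the list. Give the current candidate $v$, of class $P$, a label minimizing $A_v(\ell)+(1+2\eps)\hat C_v(\ell)$. Here $A_v(\ell)$ is the cost of the pairs that $v$, with label $\ell$, forms with the candidates already labelled, and
\[\hat C_v(\ell)=\hat G_P(\ell)+\sum_{u\in S\cap U_v}\frac{\phi_{vu}(\ell,\hat y_u)-\one_{u\notin P}\cdot\phi_{c_vu}(\ell,\hat y_u)}{q_u}.\]
\textbf{Output} the cheapest ranking found.
\end{algo}

The guessed label of a sampled candidate is used only in the estimates. That candidate receives its actual label in its turn. Observe that $U_v\subseteq L_v$ and $r_v\le R_v$.

\thminsert*

We first fix the labelling against which the algorithm is compared. Cut an optimal ranking of $B$ greedily into segments, each of which is either one heavy candidate or a set of mass at most $\eps$. Any two consecutive segments have total mass above $\eps$, so there are at most $k$ segments. Let $y^*_v$ be the index of the segment of $v$.

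\begin{lemma}\label{lem:ties}
There are numbers $\theta_v\ge0$ with $\sum_v\theta_v=5\eps T$ such that the following holds for every $v$ and $\ell$. The set $X$ of light candidates $u\in L_v$ with $y^*_u=\ell$ satisfies
\[|X|\le\eps n_v\qquad\text{and}\qquad\sum_{u\in X}b(u,v)\le\theta_v.\]
Moreover, $F(y^*)\le\OPT(B)+5\eps T$.
\end{lemma}

\begin{proof}
Let $x\in Q(v)$. If $u\notin Q(v)$, then $u$ is on the same side of $x$ and $v$ in $\tau$, so $b(u,v)\le b(u,x)+d(x,v)$. If $u\in Q(v)$, then $b(u,v)\le d(u,x)+d(x,v)$. In both cases, averaging over $x$ gives
\[b(u,v)\le\frac{\gamma(u)+\gamma(v)}{|Q(v)|}.\]
The set $X$ has mass at most $\eps$. Hence $|X|\le\eps n_v\le2\eps|Q(v)|$ and $\sum_{u\in X}\gamma(u)\le\eps T/N$. We can therefore take $\theta_v=\eps T/(N|Q(v)|)+2\eps\gamma(v)$, and these numbers sum to $5\eps T$.

The pairs with different labels in $y^*$ cost at most $\OPT(B)$ in total. A pair with equal labels consists of two light candidates, which we can name $u,v$ so that $u\in L_v$. These pairs thus cost at most $\sum_v\theta_v$.
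\end{proof}

For a light candidate $v$, the quantity to be estimated is
\[C_v(\ell)=\sum_{u\in U_v}\phi_{vu}(\ell,y^*_u).\]
It satisfies $\sum_vC_v(y^*_v)\le\OPT(B)\le T$. For a class $P$ with center $c$, let $G_P(\ell)$ be the sum of $\phi_{cu}(\ell,y^*_u)$ over the candidates $u$ of later classes. The \emph{correct guess} sets $\hat y_u=y^*_u$, and rounds each $G_P(\ell)$ up to the next element of $\mathcal G$.

We need a maximal inequality. The Rademacher--Menshov inequality \cite[Chapter IV]{Doo53} states that uncorrelated random variables $X_1,\dots,X_k$ of mean zero satisfy
\[\E\max_j(X_1+\dots+X_j)^2\le\log_2^2(4k)\sum_i\E X_i^2.\]

\begin{lemma}\label{lem:max}
Let $X_1,\dots,X_k$ be uncorrelated with mean zero. Suppose that $\E X_i^2\le\kappa a_i$, where $\kappa,a_1,\dots,a_k\ge0$, and let $a_0>0$. Then
\[\E\max_j\frac{(X_1+\dots+X_j)^2}{a_0+a_1+\dots+a_j}\le4\kappa\log_2^2(4k)\ln\frac{a_0+\dots+a_k}{a_0}.\]
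\end{lemma}

\begin{proof}
Let $\mu_i=(a_0+\dots+a_i)^{-1/2}$ and $Y_j=\sum_{i\le j}\mu_iX_i$. Since $\mu_i$ is non-increasing, summation by parts gives $\mu_j|X_1+\dots+X_j|\le2\max_i|Y_i|$. Apply the Rademacher--Menshov inequality to the variables $\mu_iX_i$, and use $\mu_i^2a_i\le\ln(\mu_{i-1}^2/\mu_i^2)$.
\end{proof}

The next lemma shows that the estimates compare two labels with small \emph{relative} error. It concerns a single draw of $\chi$ and $\chi'$, with no redrawing.

\begin{lemma}\label{lem:estimate}
There are random variables $\eta_v\ge0$ with $\E\sum_v\eta_v=\Oh(\eps T)$ such that the following holds under the correct guess. For every light $v$, the value $\hat C_v(y^*_v)$ is finite, and for every label $\ell$,
\[\hat C_v(\ell)-\hat C_v(y^*_v)\ge(1-\eps)C_v(\ell)-(1+\eps)C_v(y^*_v)-\eta_v.\]
This remains true if $\chi$ and $\chi'$ are two independent families, each only pairwise independent.
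\end{lemma}

\begin{proof}
Fix $v$, let $P$ be its class, and let $\ell_0=y^*_v$. For $u\in U_v$, write
\[x_u(\ell)=\phi_{vu}(\ell,y^*_u)-\one_{u\notin P}\cdot\phi_{c_vu}(\ell,y^*_u)
=\one_{\ell>y^*_u}\cdot x_u^++\one_{\ell<y^*_u}\cdot x_u^-.\]
If $u\notin P$, then $|x_u^\pm|\le d(v,c_v)=r_v$. If $u\in P$, then $|x_u^\pm|\le d(u,v)\le r_u+r_v\le2r_v$, by the order of Step 2. Let $\zeta_u=\one_{u\in S}/q_u-1$ and $\Xi(\ell)=\sum_{u\in U_v}\zeta_ux_u(\ell)$. Since $C_v(\ell)=G_P(\ell)+\sum_{u\in U_v}x_u(\ell)$, we have
\begin{equation}\label{eq:decomp}
\hat C_v(\ell)=C_v(\ell)+\big(\hat G_P(\ell)-G_P(\ell)\big)+\Xi(\ell).
\end{equation}

\emph{The rounding error.} It is nonnegative at every label. At $\ell_0$, \eqref{eq:levels} gives
\[G_P(\ell_0)\le C_v(\ell_0)+r_v|U_v|\le C_v(\ell_0)+Nn_vR_v\le5NT.\]
So $\hat G_P(\ell_0)$ is finite. Using $N\le2/\eps$, we get
\begin{equation}\label{eq:round}
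\hat G_P(\ell_0)-G_P(\ell_0)\le\eta'_v:=\frac{\eps T}{|B|}+\eps^2C_v(\ell_0)+2\eps n_vR_v,
\qquad\sum_v\eta'_v=\Oh(\eps T).
\end{equation}

\emph{The sampling error.} Condition on $\chi$, which fixes $U_v$, $r_v$ and the numbers $x_u^\pm$. Assume $r_v>0$, since otherwise $\Xi=0$. For $u\in U_v$, the variables $\zeta_u$ are uncorrelated, with mean zero and variance at most $n_v/s$. For $\ell>\ell_0$,
\[\Xi(\ell)-\Xi(\ell_0)=\sum_{u\in U_v:\ \ell_0\le y^*_u<\ell}\zeta_ux_u^+\ -\sum_{u\in U_v:\ \ell_0<y^*_u\le\ell}\zeta_ux_u^-,\]
and there are two symmetric sums for $\ell<\ell_0$. Let $J_\ell$ be the set of $u\in U_v$ with $y^*_u$ strictly between $\ell_0$ and $\ell$. By Lemma~\ref{lem:ties}, each sum has at most $|J_\ell|+n_v$ terms.

Apply Lemma~\ref{lem:max} to each of the four families of sums. We group the terms by label, moving away from $\ell_0$, and let $a_i$ be the number of terms in the $i$-th group. We take $a_0=n_v$ and $\kappa=4r_v^2n_v/s$. Since $|U_v|\le Nn_v$, we obtain a random variable $W_v\ge0$ such that
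\[(\Xi(\ell)-\Xi(\ell_0))^2\le W_v(|J_\ell|+2n_v)\ \text{ for all }\ell,\qquad
\E[W_v\mid\chi]=\Oh\Big(\frac{r_v^2n_v\log^3h}{s}\Big)=\Oh(\eps^2r_v^2n_v).\]
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:sample}
|\Xi(\ell)-\Xi(\ell_0)|\le\eps r_v|J_\ell|+\eta''_v,\qquad\eta''_v:=2\eps r_vn_v+\frac{W_v}{4\eps r_v}.
\end{equation}
We set $\eta''_v=0$ when $r_v=0$. In all cases $\E\eta''_v=\Oh(\eps n_vR_v)$.

\emph{Charging $r_v|J_\ell|$ to the costs.} A candidate $u\in J_\ell$ contributes $w(u,v)$ to one of $C_v(\ell)$ and $C_v(\ell_0)$, and $w(v,u)$ to the other. Therefore
\begin{equation}\label{eq:charge}
r_v|J_\ell|\le C_v(\ell)+C_v(\ell_0)+\Gamma_v,\qquad\Gamma_v:=\sum_{u\in L_v}\max(0,r_v-d(u,v)).
\end{equation}
Let $f(t)\ge1$ be the number of $u\in L_v$ with $d(u,v)\le t$. If $r_v>t$, none of these candidates has $\chi_u<1/n_v$. By Chebyshev's inequality, this event has probability at most $n_v/f(t)$. As $r_v\le R_v$,
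\[\E\Gamma_v=\int_0^{R_v}f(t)\,\mathbb P(r_v>t)\,dt\le n_vR_v.\]

Combining \eqref{eq:decomp}--\eqref{eq:charge} gives the stated inequality with $\eta_v=\eta'_v+\eta''_v+\eps\Gamma_v$. By \eqref{eq:levels}, $\E\sum_v\eta_v=\Oh(\eps T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
Consider the pass that uses the correct guess. At any time, define the \emph{hybrid} labelling to agree with the algorithm on the candidates already labelled, and with $y^*$ on the others. It equals $y^*$ once the heavy candidates are labelled, and it ends as the labelling $y$ produced by the pass.

Suppose that $v$ receives label $\ell$, and let $\ell_0=y^*_v$. The ties between $v$ and $U_v$ at label $\ell$ cost at most $\theta_v$, by Lemma~\ref{lem:ties}. So the cost of the hybrid increases by at most
\[A_v(\ell)-A_v(\ell_0)+C_v(\ell)-C_v(\ell_0)+\theta_v.\]
By the choice of $\ell$, Lemma~\ref{lem:estimate}, and $\eps\le1/2$,
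\begin{align*}
A_v(\ell)-A_v(\ell_0)&\le-(1+2\eps)\big((1-\eps)C_v(\ell)-(1+\eps)C_v(\ell_0)-\eta_v\big)\\
&\le-C_v(\ell)+(1+4\eps)C_v(\ell_0)+2\eta_v.
\end{align*}
The increase is thus at most $4\eps C_v(y^*_v)+2\eta_v+\theta_v$. Summing over $v$ and using Lemma~\ref{lem:ties},
\[F(y)\le\OPT(B)+14\eps T+2\sum_v\eta_v.\]

In one draw, $\E|S|\le sN$, and the expected number of centers is at most $N+\sum_u2/n_u\le3N$. By Markov's inequality, a draw is accepted with probability at least $1/2$. Conditioning on acceptance therefore at most doubles $\E\sum_v\eta_v$. This proves the bound on the cost.

There are at most $3N/\eps$ heavy candidates and at most $12N$ classes. The number of guesses is thus at most $k^{3N/\eps+4sN}\cdot|\mathcal G|^{12Nk}$. Since $N=\Oh(1/\eps)$, $k=\Oh(1/\eps^2)$, $s=\Ot(1/\eps^2)$ and $|\mathcal G|=\Oh(\eps^{-2}\log(n/\eps))$, this number is $(2+\log n)^{\Ot(1/\eps^3)}$.
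\end{proof}

\section{EPTAS for bucket-order aggregation}\label{sec:eptas}

\begin{algo}{Split-then-Insert}
\textbf{Input:} an instance of \textsc{Bucket-Agg} or \textsc{Triangle-FAS}, and $\eps=1/h$.

Compute a full-ranking $\tau$ with \textsc{KwikSort}.

Run \textsc{Split} on $\tau$, and rank each block with \textsc{Guess-then-Insert}.

\textbf{Output} the concatenation of the rankings of the blocks.
\end{algo}

\thmmain*

\begin{proof}
\emph{Approximation ratio.} By Theorem~\ref{thm:split}(ii), the values $T$ of the blocks sum to at most $7K(\tau)$. By Theorems \ref{thm:split}(i) and \ref{thm:insert}, the expected cost given $\tau$ is at most $\OPT+\Oh(\eps)K(\tau)$. By Lemma~\ref{lem:kwik}, the expected cost is $(1+\Oh(\eps))\OPT$. It suffices to run the algorithm with $\eps$ divided by a large enough absolute constant.

\emph{Running time.} The algorithm reads the weights through one kind of \emph{query at $v$}. Given a set $X$ maintained under insertions and an interval $J$ of the current numbering, the query returns $\sum_{u\in X\cap J}w(u,v)$ and $\sum_{u\in X\cap J}w(v,u)$. We use the following sets.
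\begin{itemize}
\item The set $X=[n]$ provides single weights, loads, the increments of $D$ in Step 1 of \textsc{Split}, and the comparisons with pivots.
\item The set $X=B$ provides the values $\gamma(v)$ and the medoids.
\item One set per label provides the values $A_v(\ell)$, and the cost of the labelling as it is built.
\end{itemize}
Nearest centers and the estimates $\hat C_v$ need $(1/\eps)^{\Oh(1)}$ single weights per candidate. Altogether, each candidate is the subject of $\Oh(\log n)$ queries in expectation, plus $(1/\eps)^{\Oh(1)}$ queries and insertions per guess.

If $w$ is given as a matrix, a query takes time $\Oh(n)$. If we are given a profile, then
\[w(u,v)=p(\pi_u<\infty)-p(\pi_v\le\pi_u<\infty).\]
The first term is the score of $u$, and sums of scores are maintained in a search tree. The second term involves only votes that list both $u$ and $v$. For each vote $\pi$, we store the points $(u,\pi_u)$ for the listed candidates $u\in X$ in a dynamic two-dimensional range tree. A query at $v$ then needs two rectangle counts in each vote that lists $v$. So if $v$ is listed by $\delta_v$ votes, a query at $v$ or an insertion of $v$ takes time $(1+\delta_v)\log^{\Oh(1)}I$. Note that $\sum_v(1+\delta_v)\le I$.

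Let $L=\log_2I$, which we may assume to be at least $2$. In both input models, the expected running time is at most $I\cdot L^{g}$ for some $g=\Ot(1/\eps^3)$. If $g\le L/\log_2^2L$, this is at most $I^{1+1/\log_2L}$. Otherwise $L=\Ot(g)$, and it is $2^{\Ot(g)}$.

\emph{Derandomization.} Use the deterministic part of Lemma~\ref{lem:kwik}. Algorithm \textsc{Split} is already deterministic. For a block $B$, let $M$ be the least power of two that is at least $|B|$. The probabilities $1/\nu$ and $q_u$ are multiples of $1/M$. We can therefore generate each of $\chi$ and $\chi'$ from a random affine function over the field with $M$ elements, which gives pairwise independence. Lemma~\ref{lem:estimate} and the proof of Theorem~\ref{thm:insert} apply unchanged. Try all $M^4$ pairs of functions, skip the draws that Step 1 rejects, and keep the best ranking. Its cost is at most the expected cost conditioned on acceptance. The running time is $I^{\Oh(1)}L^g$, which is $I^{\Oh(1)}+2^{\Ot(g)}$ by the same case distinction.
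\end{proof}

We remark that an exponential dependence on a power of $1/\eps$ is necessary. Aggregating four equally likely full-rankings is NP-hard \cite{DKNS01}. In such an instance, all costs are multiples of $1/4$ and are at most $n^2/2$. With $\eps=1/(4n^2)$, a scheme thus returns an optimal ranking with probability at least $1/2$. Under the randomized exponential time hypothesis, there is therefore a constant $c>0$ such that no scheme runs in time $2^{(1/\eps)^c}I^{\Oh(1)}$.

\begin{thebibliography}{FKM+06}\small
\bibitem[ACN08]{ACN08} N. Ailon, M. Charikar and A. Newman. Aggregating inconsistent information: ranking and clustering. \emph{J. ACM} 55(5), 2008.
\bibitem[Ail10]{Ail10} N. Ailon. Aggregation of partial rankings, $p$-ratings and top-$m$ lists. \emph{Algorithmica} 57(2), 2010.
\bibitem[AKK99]{AKK99} S. Arora, D. Karger and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. \emph{J. Comput. Syst. Sci.} 58(1), 1999.
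\bibitem[Bak94]{Bak94} B. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41(1), 1994.
\bibitem[BTT89]{BTT89} J. Bartholdi, C. Tovey and M. Trick. Voting schemes for which it can be difficult to tell who won the election. \emph{Social Choice and Welfare} 6(2), 1989.
\bibitem[CDN26]{CDN26} A. Carmel, D. Das and T.-L. Nguyen. A scalable and unified framework to weighted rank aggregation. arXiv:2605.09653, 2026.
\bibitem[DKNS01]{DKNS01} C. Dwork, R. Kumar, M. Naor and D. Sivakumar. Rank aggregation methods for the web. \emph{WWW}, 2001.
\bibitem[Doo53]{Doo53} J. L. Doob. \emph{Stochastic Processes}. Wiley, 1953.
\bibitem[FK01]{FK01} W. Fernandez de la Vega and C. Kenyon. A randomized approximation scheme for metric MAX-CUT. \emph{J. Comput. Syst. Sci.} 63(4), 2001.
\bibitem[FKKR03]{FKKR03} W. Fernandez de la Vega, M. Karpinski, C. Kenyon and Y. Rabani. Approximation schemes for clustering problems. \emph{STOC}, 2003.
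\bibitem[FKM+06]{FKMSV06} R. Fagin, R. Kumar, M. Mahdian, D. Sivakumar and E. Vee. Comparing partial rankings. \emph{SIAM J. Discrete Math.} 20(3), 2006.
\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45(4), 1998.
\bibitem[KS07]{KS07} C. Kenyon-Mathieu and W. Schudy. How to rank with few errors. \emph{STOC}, 2007.
\bibitem[Mad26]{Mad26} P. Madarasi. The complexity of Kemeny aggregation with three rankings. arXiv:2607.28588, 2026.
\bibitem[Mas11]{Mas11} M. Mastrolilli. The feedback arc set problem with triangle inequality is a vertex cover problem. arXiv:1111.4299, 2011.
\bibitem[MM20]{MM20} C. Mathieu and S. Mauras. How to aggregate top-lists: approximation algorithms via scores and average ranks. \emph{SODA}, 2020. arXiv:1811.01537.
\bibitem[MS08]{MS08} C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: go greedy. \emph{SODA}, 2008.
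\bibitem[MS09]{MS09} C. Mathieu and W. Schudy. How to rank with fewer errors. Manuscript, 2009. Running times as quoted in \cite{MM20}.
\bibitem[Pet26]{Pet26} D. Peters. Kemeny rank aggregation is NP-hard for three voters. arXiv:2607.25540, 2026.
\bibitem[TZ05]{TZ05} M. Thorup and U. Zwick. Approximate distance oracles. \emph{J. ACM} 52(1), 2005.
\bibitem[vZW09]{vZW09} A. van Zuylen and D. Williamson. Deterministic pivoting algorithms for constrained ranking and clustering problems. \emph{Math. Oper. Res.} 34(3), 2009.
\end{thebibliography}

\end{document}
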